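\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\as}{\mathfrak{a}_s}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Mab}{\mathrm{Mab}_{\Theta}}
\newcommand{\PDH}{P_{DH}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Coercivity on horosymmetric varieties]{A short proof of the coercivity
criterion for the Mabuchi functional on horosymmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Delcroix's criterion for properness of the
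log-Mabuchi functional on a polarized horosymmetric manifold, and of the
curvature formula on which it rests. The curvature follows from one commutator
identity, the Mabuchi functional is computed by one integration by parts on the
moment polytope, and properness follows from two convexity inequalities. The
manifold need not be toroidal, and no condition on root multiplicities is
required. The original statement needs two corrections, whose necessity we
show by examples.
\end{abstract}

\maketitle

\section*{Introduction}

An invariant Kähler metric on a toric manifold is encoded by a convex function.
After a Legendre transform, the Mabuchi functional becomes an explicit
functional on the moment polytope \cite{Don02}, and its properness can be
tested there \cite{ZZ08}. Delcroix \cite{Del20} extended this picture to
\emph{horosymmetric varieties}, whose open orbit fibers over a flag manifold
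with a complex symmetric space as fiber. His paper starts from the curvature of
an invariant metric and ends with a barycenter criterion for properness. We
reach that criterion by a shorter route, which uses no result of \cite{Del20}.

We first fix some notation; details are in Section~\ref{sec_homogeneous}. Let
$G$ be a connected complex reductive group with maximal compact subgroup $K$.
Let $P$ and $Q$ be opposite parabolic subgroups with common Levi subgroup $L$,
and let $\sigma$ be an involution of $L$. The open orbit is $G/H$, where
$H\subset P$ has Lie algebra $\mathfrak{p}^u\oplus\mathfrak{l}^{\sigma}$. Let
$\as$ be the real Cartan subspace of the symmetric fiber, $\as^+$ its positive
chamber, and $\Phi_s^+$ the set of positive roots of $L$ that are non-zero on
$\as$. Set $R=\Phi_{Q^u}\cup\Phi_s^+$.

A $G$-linearized line bundle $\cL$ on $G/H$ has an isotropy character $\chi$.
A $K$-invariant metric on it is determined by its \emph{toric potential}
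\[
u(x)=-\ln|\exp(-x)\cdot\xi|,\qquad x\in\as,
\]
where $\xi\neq0$ is a vector above the base point $o$. (The potential used in
\cite{Del20} is $a\mapsto 2u(-a)$.) We write $p_x=\exp(-x)\cdot o$. The tangent
space at $p_x$ has a reference basis indexed by a basis $(l_j)$ of $\as$ and by
$R$.

\begin{thma}
Suppose that $\cL$ is trivial on the symmetric fiber and that $x$ lies on no
wall, and put $q=\chi+d_xu$. The only non-zero coefficients of the curvature
form at $p_x$ are among
\[
\Omega_{j\bar k}=\tfrac12\,d^2_xu(l_j,l_k),\qquad
\Omega_{\alpha\bar\alpha}=e^{-2\alpha(x)}q(\alpha^{\vee}),\qquad
\Omega_{\beta\bar\beta}=\frac{2q(\beta^{\vee})}{\sinh 2\beta(x)},
\]
where $\alpha\in\Phi_{Q^u}$ and $\beta\in\Phi_s^+$.
\end{thma}

Theorem~\ref{thm_curv} gives the formula for an arbitrary $\cL$.

Now let $X$ be a smooth projective embedding of $G/H$, of dimension $n$. Let
$\cL$ be an ample linearized $\mathbb{Q}$-line bundle on $X$, trivial on the
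symmetric fiber, with moment polytope $\Delta^+\subset\chi+\as^*$. We equip
$\Delta^+$ with the measure
\[
d\mu=\PDH(q)\,dq,\qquad \PDH(q)=\prod_{\alpha\in R}q(\alpha^{\vee}),
\]
scaling the Lebesgue measure $dq$ so that $\mu$ has mass one. Each $G$-stable
prime divisor $Y$ gives a facet $\Delta_Y^+$ of $\Delta^+$, with outer normal
$\nu_Y\in\as^+$. Fix a $\mathbb{Q}$-divisor $\Theta=\sum c_YY$ with $c_Y<1$,
and set $\bar S_{\Theta}=-n(K_X+\Theta)\cdot\cL^{n-1}/\cL^n$. Let $\chi^{ac}$
be the isotropy character of $-K_X$, and define on the chamber
\[
2\rho_H(x)=\sum_{\alpha\in R}\alpha(x),\qquad
I_H(x)=\sum_{\alpha\in\Phi_{Q^u}}2\alpha(x)
+\sum_{\beta\in\Phi_s^+}\ln\sinh 2\beta(x).
\]

Fix a point $\lambda\in\chi+\as^*$ and real numbers $\Lambda_Y$ such that
\begin{equation}\label{eq_Lambda}
\Lambda_Y\,\max_{q\in\Delta^+}(q-\lambda)(\nu_Y)=1-c_Y+2\rho_H(\nu_Y).
\end{equation}
We define a function $\Lambda$ on $\Delta^+$ in either of the following two
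situations, one of which is assumed throughout.
\begin{itemize}
\item[(a)] The pyramids with vertex $\lambda$ and bases $\Delta_Y^+$ form a
subdivision of $\Delta^+$. Then $\Lambda=\Lambda_Y$ on the pyramid over
$\Delta^+_Y$.
\item[(b)] All the $\Lambda_Y$ are equal. Then $\Lambda$ is their common value.
\end{itemize}
Finally, put
\[
F(q)=(n+1)\Lambda-\bar S_{\Theta}
+\sum_{\alpha\in R}
\frac{(\chi^{ac}-\Lambda\lambda)(\alpha^{\vee})}{q(\alpha^{\vee})}.
\]

\begin{thmb}
Let $u$ be the toric potential of a smooth, $K$-invariant, positively curved
metric on $\cL$. Let $v(q)=\sup_{y\in\as}(q(y)-u(y))$ and $x=d_qv$. Up to a
constant independent of the metric, its log-Mabuchi functional is
\[
\Mab=2\int_{\Delta^+}\big(\Lambda\,(q-\lambda)(x)+(F-\Lambda)v\big)\,d\mu
-\int_{\Delta^+}\big(\ln\det d^2_qv+I_H(x)\big)\,d\mu .
\]
\end{thmb}

The main theorem is the following. Let $\mathfrak{z}$ be the intersection of
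$\as$ with the center of $\mathfrak{l}$, and $\Xi$ the relative interior of the
cone dual to $\as^+$.

\begin{thmc}
Suppose that $F>0$ and that the barycenter $b$ of the measure $F\,d\mu$
satisfies
\[
(\min_Y\Lambda_Y)(b-\lambda)-2\rho_H\in\Xi .
\]
If $\rho_H$ vanishes on $\mathfrak{z}$, or if all the $\Lambda_Y$ are equal,
then $\Mab$ is proper modulo $Z(L)^0$ on $K$-invariant potentials. In every
other case $\Mab$ is unbounded from below.
\end{thmc}

The condition $\rho_H|_{\mathfrak{z}}=0$ holds for all symmetric varieties, in
particular for toric manifolds and group compactifications. If
$\cL=-K_X-\Theta$ and $\lambda=\chi$, then $\Lambda=F=1$, and we recover
properness under the condition $b-\sum_{\alpha\in R}\alpha\in\Xi$.

For $\lambda=\chi$, Theorems~B and~C correspond to Theorems~C and~D of
\cite{Del20}, stated there in full as Theorems~6.4 and~6.9. We refer throughout
to the version of December 2017, where $\cL$ is rescaled so that
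$\int F\,d\mu=1$; our hypotheses are invariant under scaling. There are three
differences.
\begin{enumerate}
\item We do not need the assumptions (T) (toroidality) and (R) (multiplicities
at least two) of \cite{Del20}. Situation (a) covers all the varieties and
vertices considered there (Remark~\ref{rem_vertex}).
\item The vertex of the pyramids must be the point used in \eqref{eq_Lambda}.
The wording of \cite{Del20} lets the two points differ. This is harmless in
situation (b), but makes the criterion false in general
(Example~\ref{exa_vertex}).
\item The last case of Theorem~C is missing from \cite{Del20}. It is the case
in which $\Mab$ is not $Z(L)^0$-invariant, and it does occur
(Example~\ref{exa_exception}).
\end{enumerate}
Thus Theorem~C decides, under the hypotheses of the criterion, exactly when its
conclusion holds.

The proof in \cite{Del20} obtains the curvature from second order
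Baker--Campbell--Hausdorff expansions, case by case. Following Li, Zhou and Zhu
\cite{LZZ18}, it then computes the scalar curvature, integrates it by parts
using the geometry of the divisors $Y$, bounds the linear part of the
functional by a compactness argument, and estimates the non-linear part near
the Weyl walls. None of these steps is needed here. We keep from these papers,
and from \cite{Don02,ZZ08}, the splitting into a linear and a non-linear part,
the subdivision into pyramids, and the comparison of $v$ with its tangent plane
at the barycenter.

Our other tools also have precedents. Moment maps have often been used to
describe invariant Kähler forms, see for instance \cite{Don08,GGM19,GI19}. The
entropy formula is due to Chen and Tian \cite{Che00,Tia00}, and Berman and
Berndtsson \cite{BB13} used it to recover Donaldson's functional on toric log
Fano varieties. Playing the entropy of a measure against its first moment is
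the method of Santambrogio \cite{San16} for the moment measures of
Cordero-Erausquin and Klartag \cite{CK15}. Our
Proposition~\ref{prop_linear} is a weighted analogue of his lower bound for the
maximal correlation. Later work on barycenter criteria has followed other
lines. Delcroix and Hultgren \cite{DH21} treat Fano horosymmetric manifolds by
the continuity method. Delcroix \cite{Del23} gives a related criterion for
uniform K-stability of all polarized spherical varieties, which yields cscK
metrics through results of Chi Li and Odaka.

Section~\ref{sec_homogeneous} sets up notation and polar coordinates.
Section~\ref{sec_curvature} proves Theorem~A. Section~\ref{sec_metrics} relates
toric potentials to the moment polytope, and Section~\ref{sec_mabuchi} proves
Theorems~B and~C.

\section{Horosymmetric homogeneous spaces}
\label{sec_homogeneous}

This section collects classical facts on symmetric spaces, for which we refer
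to \cite{Vus90} and \cite[Section~26]{Tim11}.

\subsection{Roots and reference basis}

Let $T_s\subset L$ be a torus on which $\sigma$ is the inversion, maximal with
this property, and let $T\supset T_s$ be a $\sigma$-stable maximal torus of
$L$. Choose $K=G^{\theta}$, where the Cartan involution $\theta$ preserves $L$
and $T$ and commutes with $\sigma$. Put $y^*=-\theta(y)$ for
$y\in\mathfrak{g}$. This map is antilinear and exchanges
$\mathfrak{g}_{\alpha}$ with $\mathfrak{g}_{-\alpha}$, hence $\mathfrak{p}^u$
with $\mathfrak{q}^u$. We normalize root vectors by
$[e_{\alpha},e_{\alpha}^*]=\alpha^{\vee}$.

Let $\as=\mathfrak{t}_s\cap i\mathfrak{k}$, of dimension $r$, and let $\Phi_s$
be the set of roots of $L$ that are non-zero on $\as$. Their kernels are the
\emph{walls}; they intersect in $\mathfrak{z}$. Choose a closed chamber
$\as^+$ and a Borel subgroup $T\subset B\subset Q$ such that the roots of $B$
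in $\Phi_s$ are non-negative on $\as^+$. The centralizer of $\as$ in
$\mathfrak{l}$ is contained in $\mathfrak{t}_s\oplus\mathfrak{l}^{\sigma}$.
The vectors
\[
l_j\quad(1\le j\le r),\qquad e_{\alpha}\quad(\alpha\in\Phi_{Q^u}),\qquad
e_{\beta}-\sigma e_{\beta}\quad(\beta\in\Phi_s^+)
\]
form a basis of $\mathfrak{g}/\mathfrak{h}$, so $n=r+|R|$. Their images under
$\exp(-x)$ form the \emph{reference basis} at $p_x$.

We regard the elements of $\as^*$ as complex linear forms on $\mathfrak{g}$
that vanish on $\mathfrak{t}^{\sigma}$ and on all root spaces. We extend the
differential of an isotropy character $\chi$ from $\mathfrak{h}$ to
$\mathfrak{g}$ by zero on $\mathfrak{l}^{-\sigma}\oplus\mathfrak{q}^u$. It
vanishes on $\mathfrak{p}^u$, and $\chi(y^*)=\overline{\chi(y)}$ because a
character is unitary on $K\cap H$.

We call $\cL$ \emph{trivial on the symmetric fiber} if $\chi$ vanishes on
$[\mathfrak{l},\mathfrak{l}]$. In that case $\chi$ is a rational weight of $T$,
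and some power $\cL^k$ has an $L$-semi-invariant trivialization of weight
$k\chi$ over $L\cdot o$. The condition holds if a power of $\cL$ has a non-zero
$Q$-semi-invariant section, as is assumed in \cite{Del20}, since such a section
does not vanish on the open orbit $Q\cdot o$. It also holds for the
anticanonical bundle, whose character is the restriction of
$\sum_{\Phi_{Q^u}}\alpha$ to $\mathfrak{h}$.

\subsection{Polar coordinates}

\begin{prop}\label{prop_polar}
Every $K$-orbit in $G/H$ contains a point $p_x$ with $x\in\as^+$. There is a
constant $C>0$ such that every continuous, integrable, $K$-invariant form
$\Gamma$ of top degree satisfies
\[
\int_{G/H}\Gamma=C\int_{\as^+}\Gamma(x)\,e^{I_H(x)}\,dx,
\]
where $\Gamma(x)$ is its coefficient in the reference basis at $p_x$.
\end{prop}

\begin{proof}
As $K$ is transitive on $G/P$, we may divide $\Gamma$ by the $K$-invariant
volume form of $G/P$ and integrate over the single fiber $L/L\cap H$. The
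element $\exp(-x)$ multiplies the tangent vector $e_{\alpha}$ of $G/P$ by
$e^{-\alpha(x)}$. So the quotient has density
$\Gamma(x)\prod_{\Phi_{Q^u}}e^{2\alpha(x)}$ with respect to the invariant
measure of the fiber.

For a weight $\gamma$ of $\as$ in $\mathfrak{l}$, let $d_{\gamma}^{\pm}$ be the
real dimensions of the $\pm1$-eigenspaces of $\sigma\theta$ in its weight
space. By \cite[Section~2 and Theorem~2.6]{FJ80}, a chamber for the weights
with $d_{\gamma}^+>0$ meets every $(K\cap L)$-orbit in the fiber, and the
invariant measure has radial density proportional to
$\prod_{\gamma>0}|\sinh\gamma|^{d_{\gamma}^+}(\cosh\gamma)^{d_{\gamma}^-}$.
Since $\sigma\theta$ is antilinear, both $d_{\gamma}^{\pm}$ equal the complex
dimension of the weight space. The density is therefore proportional to
$\prod_{\Phi_s^+}\sinh 2\beta$.
\end{proof}

\section{Curvature forms}
\label{sec_curvature}

Here $\cL$ is any linearized line bundle on $G/H$, with a smooth $K$-invariant
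metric. We compute the moment map of the metric and deduce the curvature by
linear algebra.

\subsection{The general formula}

The curvature form is $\omega=-i\partial\bar\partial\ln|s|^2$ for a local
holomorphic frame $s$. We identify $i\sum\Omega_{j\bar k}dz_j\wedge d\bar z_k$
with the Hermitian form of matrix $(\Omega_{j\bar k})$. Let $\Omega_x$ be the
Hermitian form on $\mathfrak{g}/\mathfrak{h}$ obtained by pulling back
$\omega_{p_x}$ under $\exp(-x)$.

\begin{thm}\label{thm_curv}
We have $\Omega_x=\frac12d^2_xu$ on $\as$. Suppose that $x$ lies on no wall.
Then $\Omega_x(\mathfrak{q}^u,\mathfrak{l})=0$. Moreover, let $y,z$ be
eigenvectors of $\mathrm{ad}(x)$ with eigenvalues $s,t$, and put $w=[y,z^*]$.
If $y,z\in\mathfrak{q}^u$, then
\[
\Omega_x(y,z)=e^{-s-t}\Big(d_xu(w)+\frac{\chi(w)}{\cosh(s-t)}\Big).
\]
If $y,z\in\mathfrak{l}$ and $s+t\neq0$, then
\[
\Omega_x(y-\sigma y,z-\sigma z)
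=\frac{2\,d_xu(w)}{\sinh(s+t)}+\frac{2\chi(w)}{\cosh(s+t)\cosh(s-t)}.
\]
\end{thm}

Taking $y,z$ among $l_j/2$, $e_{\alpha}$, $e_{\beta}$ gives every coefficient in
the reference basis. For two distinct roots in $\Phi_s^+$ the term $d_xu(w)$ is
zero, and the restriction $s+t\neq0$ is removed by continuity. If $\cL$ is
trivial on the symmetric fiber, then $\chi$ vanishes on all root vectors and on
the coroots $\beta^{\vee}$, and we obtain Theorem~A.

\begin{exa}
Let $\mathrm{SL}_2$ act on the complement of the diagonal in
$\mathbb{P}^1\times\mathbb{P}^1$, and pull back the Fubini--Study metric of
$\mathcal{O}(1)$ from the first factor. With $l_1=\beta^{\vee}$, we have
$u(\tau l_1)=\frac12\ln\cosh2\tau$ and $|\chi(e_{\beta})|=\frac12$. All four
coefficients then have modulus $1/\cosh^2 2\tau$, in agreement with the fact
that the form has rank one.
\end{exa}

\begin{rem}
Theorem~\ref{thm_curv} agrees with \cite[Theorem~2.10]{Del20}, except that the
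off-diagonal coefficients $\Omega_{j,\bar\beta}$ and
$\Omega_{\beta_1,\bar\beta_2}$ printed there should be multiplied by $\frac12$
and $-2$ respectively. For the comparison, use
$\chi([\sigma y,z^*])=-\chi([y,z^*])$, which holds because $\chi$ is a
character of $\mathfrak{l}^{\sigma}$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm_curv}}

\mbox{}

\textbf{Step 1: a commutator identity.}
On the complement of the zero section of $\cL$, the function
$\varphi=-\ln|\cdot|^2$ is a potential for the pull-back of $\omega$. For
$y\in\mathfrak{g}$, let $D_y$ be the holomorphic vector field
$D_yf(\zeta)=\partial_{\tau}|_{\tau=0}f(\exp(\tau y)\zeta)$, so that
$[D_y,D_z]=-D_{[y,z]}$. We have $\bar D_z\varphi=D_{z^*}\varphi$: for
$z\in\mathfrak{k}$ this is $K$-invariance, and both sides are antilinear in
$z$. Put
\[
m(y)=-D_y\varphi,\qquad N(y,z)=D_y\bar D_z\varphi=D_yD_{z^*}\varphi .
\]
These functions descend to the base. The first is the moment map, and the
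second is the curvature evaluated on fundamental vector fields. The definitions
give
\begin{equation}\label{eq_comm}
m(y^*)=\overline{m(y)},\qquad N(y,z)-N(z^*,y^*)=m([y,z^*]).
\end{equation}

From now on we work at $p_x$, and write $g=\exp(-x)$. For $a,a'\in\as$ we have
$\varphi(\exp(a+ia')g\xi)=2u(x-a)$. Hence $m=d_xu$ and
$\Omega_x=N=\frac12d_x^2u$ on $\as$.

\textbf{Step 2: the moment map.}
For $h\in\mathfrak{h}$, the element $\mathrm{Ad}(g)h$ fixes $p_x$ and acts on
the line above it with weight $\chi(h)$. So it lies in the kernel of $N$, and
$m(\mathrm{Ad}(g)h)=\chi(h)$. In particular $m$ vanishes on $\mathfrak{p}^u$,
hence on $\mathfrak{q}^u$ by \eqref{eq_comm}.

Let $y\in\mathfrak{l}$ have eigenvalue $s$. Take $h=y+\sigma y$, then take
$h=y^*+\sigma y^*$ and conjugate. This gives
\[
e^{-s}m(y)+e^{s}m(\sigma y)=2\chi(y)=e^{s}m(y)+e^{-s}m(\sigma y).
\]
If $s\neq0$, it follows that $m(y)=\chi(y)/\cosh s$. If $s=0$, then
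$y\in\mathfrak{t}_s\oplus\mathfrak{l}^{\sigma}$ because $x$ lies on no wall,
so $m(y)=d_xu(y)+\chi(y)$. Thus every eigenvector $y\in\mathfrak{g}$ with
eigenvalue $s$ satisfies
\begin{equation}\label{eq_moment}
m(y)=d_xu(y)+\frac{\chi(y)}{\cosh s}.
\end{equation}

\textbf{Step 3: the curvature.}
We have $\Omega_x(y,z)=e^{-s-t}N(y,z)$, and $w$ has eigenvalue $s-t$. If
$y\in\mathfrak{q}^u$, then $y^*\in\mathfrak{p}^u$ is in the kernel of $N$, so
$N(y,z)=m(w)$ by \eqref{eq_comm}. This proves the first formula. It also shows
that $N(y,z)=0$ for $z\in\mathfrak{l}$, since then $w\in\mathfrak{q}^u$.

Let $y,z\in\mathfrak{l}$ and $c=s+t$. Modulo the kernel of $N$ we have
$\sigma y\equiv-e^{-2s}y$ and $\sigma y^*\equiv-e^{2s}y^*$, and likewise for
$z$. Applied to $(y,z)$ and to $(\sigma y,\sigma z)$, the identity
\eqref{eq_comm} reads
\[
N(y,z)-N(z^*,y^*)=m(w),\qquad e^{-2c}N(y,z)-e^{2c}N(z^*,y^*)=m(\sigma w).
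\]
We solve this system and use $y-\sigma y\equiv2y$ modulo $\mathfrak{h}$:
\[
\Omega_x(y-\sigma y,z-\sigma z)=4e^{-c}N(y,z)
=\frac{2\big(e^{c}m(w)-e^{-c}m(\sigma w)\big)}{\sinh 2c}.
\]
The second formula follows from \eqref{eq_moment}, because
$d_xu\circ\sigma=-d_xu$ and $\chi\circ\sigma=\chi$. \qed

\section{Metrics on line bundles}
\label{sec_metrics}

We now pass to a smooth projective embedding $X$ of $G/H$. Line bundles are
$G$-linearized $\mathbb{Q}$-line bundles, trivial on the symmetric fiber, and
$\cL$ is ample. Metrics are smooth on $X$ and $K$-invariant. The moment map of
such a metric is continuous on $X$, so its toric potential has bounded
differential.

\subsection{The moment polytope}

The polytope $\Delta^+$ is the closure of the set of all $\gamma/k$, where
$\gamma$ is the weight of a $B$-semi-invariant section of $\cL^k$. We use three
standard facts.
\begin{enumerate}
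\item[(S1)] The polytope $\Delta^+$ is the set of dominant values of the moment
map of any positively curved metric on $\cL$ \cite{Bri87}.
\item[(S2)] The weights of $B$-semi-invariant rational functions form a lattice
in $\as^*$. Such a function, of weight $\gamma$, has order $-\gamma(\nu_Y)$
along $Y$; this defines $\nu_Y$, and $\nu_Y\in\as^+$ (\cite{Vus90},
\cite[Proposition~20.4]{Tim11}). Consequently, if $s$ is a $B$-semi-invariant
rational section of weight $\gamma$ of a line bundle $\cL'$, the number
\[
h_Y(\cL')=\mathrm{ord}_Y(s)+\gamma(\nu_Y)
\]
is independent of $s$ and additive in $\cL'$. The polytope $\Delta^+$ spans
$\chi+\as^*$, and $q(\nu_Y)\le h_Y(\cL)$ on it, with equality along a facet
$\Delta_Y^+$ (\cite[Section~3]{Bri89}, \cite[Section~17]{Tim11}).
\item[(S3)] The bundle $-K_X$ has a $B$-semi-invariant section of weight
$\sum_{\alpha\in R}\alpha$ that vanishes to order one along each $Y$
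\cite[Section~4]{Bri97}.
\end{enumerate}
We linearize $\mathcal{O}(Y)$ so that its canonical section $s_Y$ is invariant.
Then $-K_X-\Theta$ has character $\chi^{ac}$, and (S3) gives
\begin{equation}\label{eq_hac}
h_Y(-K_X-\Theta)=1-c_Y+2\rho_H(\nu_Y).
\end{equation}

\begin{lem}\label{lem_facets}
The polytope $\Delta^+$ is cut out in $\chi+\as^*$ by the inequalities
$q(\alpha^{\vee})\ge0$ for $\alpha\in R$ and $q(\nu_Y)\le h_Y(\cL)$. In
particular, $\PDH$ vanishes on every facet other than the $\Delta_Y^+$.
\end{lem}

\begin{proof}
The inequalities hold on $\Delta^+$. Conversely, let $q$ be a rational point
satisfying them. It is dominant, since the coroots of the other positive roots
vanish on $\chi+\as^*$. The weight $q-\chi\in\as^*$ is dominant for $L$. By the
Cartan--Helgason theorem \cite[Chapter~V, Theorem~4.1]{Hel84}, every
sufficiently divisible multiple $k(q-\chi)$ is a highest weight of
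$\mathbb{C}[L/L\cap H]$. Hence $kq$ is a highest weight of $H^0(P/H,\cL^k)$,
on which $P^u$ acts trivially. Inducing from $P$ to $G$, the Borel--Weil
theorem gives a $B$-semi-invariant section of $\cL^k$ over $G/H$ of weight
$kq$. Its order along $Y$ is $k(h_Y(\cL)-q(\nu_Y))\ge0$, so it extends to $X$.
\end{proof}

\begin{rem}\label{rem_vertex}
Suppose that no facet of $\Delta^+$ lies in the kernel of $\alpha^{\vee}$ for a
root $\alpha\in\Phi_{Q^u}$. This is part of assumption (T) of \cite{Del20}, and
it is vacuous for group compactifications. Let $\Delta_0$ be the set of points
of $\Delta^+$ that vanish on all coroots of $L$. Then (a) holds for every
$\lambda$ in the relative interior of $\Delta_0$, which is the range of
vertices allowed in \cite{Del20}.

Indeed, such a $\lambda$ lies on all facets other than the $\Delta_Y^+$.
Averaging an interior point of $\Delta^+$ over the Weyl group of $L$ subtracts
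a non-negative combination of positive roots of $L$. By Lemma~\ref{lem_facets},
the result is a point of $\Delta_0$ lying on no $\Delta_Y^+$. So $\lambda$ lies
on no $\Delta_Y^+$ either.
\end{rem}

\subsection{Positive metrics}

Fix a metric on $\cL$ with positive curvature $\omega$ and toric potential $u$.
Define $v$ as in Theorem~B, and put $V=\int_X\omega^n$. Interiors of polytopes
are taken in their affine span.

\begin{prop}\label{prop_positive}
The map $x\mapsto\chi+d_xu$ is a diffeomorphism from $\Int\as^+$ onto
$\Int\Delta^+$, with inverse $q\mapsto x(q)=d_qv$. It sends the walls into
$\{\PDH=0\}$. On $\Int\Delta^+$, the function $v$ is bounded and $x(q)$ is
Lebesgue integrable.
\end{prop}

\begin{proof}
By \eqref{eq_moment}, $m_x=\chi+d_xu$ is the value of the moment map at $p_x$.
The Hessian of $u$ is positive definite by Theorem~\ref{thm_curv}, so
$x\mapsto m_x$ is a diffeomorphism from $\as$ onto an open subset of
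$\chi+\as^*$. Theorem~A shows that $m_x(\alpha^{\vee})>0$ for $\alpha\in R$ and
$x\in\Int\as^+$, and that $m_x(\beta^{\vee})=0$ on the wall of $\beta$. Each
coadjoint orbit of $K$ has a unique dominant point, which depends continuously
on the orbit. By (S1) and Proposition~\ref{prop_polar}, the image of
$\Int\as^+$ is therefore dense in $\Delta^+$.

Let $q\in\Int\Delta^+$. It is interior to the convex hull of finitely many
$m_{x_j}$, so $u-q$ tends to $+\infty$ at infinity and $q=m_x$ for some $x$.
By density $x\in\as^+$, and $x$ lies on no wall since $\PDH(q)>0$.

Let $(s_j)$ be a basis of sections of a globally generated power $\cL^k$,
consisting of $T$-eigenvectors of weights $k\gamma_j$. The quantity
\[
\sum_j|s_j(p_x)|^2=\sum_j|s_j(o)|^2e^{2k(\gamma_j(x)-u(x)+u(0))}
\]
lies between two positive constants. So $u$ differs by a bounded function from
a maximum of linear forms, and $v$ is bounded wherever it is finite. Finally, a
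bounded convex function on a bounded convex open set has integrable gradient,
as one sees by integrating $|\partial_jv|$ along coordinate lines.
\end{proof}

Consider also a metric of arbitrary curvature $\eta$ on a second line bundle
$\tilde\cL$, with character $\tilde\chi$ and toric potential $\tilde u$. It
defines a bounded vector field on $\Int\Delta^+$,
\[
W(q)=d_{x(q)}\tilde u\in\as^*.
\]

\begin{prop}\label{prop_integration}
Let $\psi$ be a $K$-invariant function, continuous on $G/H$ and integrable on
$X$. Then
\begin{align*}
\frac1V\int_X\psi\,\omega^n&=\int_{\Delta^+}\psi(p_{x(q)})\,d\mu,\\
\frac1V\int_X\psi\,n\eta\wedge\omega^{n-1}
&=\int_{\Delta^+}\psi(p_{x(q)})\big(\dv(\PDH W)+d_q\PDH(\tilde\chi)\big)\,dq.
\end{align*}
\end{prop}

\begin{proof}
By Theorem~A, the coefficient of $\omega^n$ in the reference basis is a fixed
multiple of
\begin{equation}\label{eq_MA}
\det(d^2_xu)\,\PDH(\chi+d_xu)\,e^{-I_H(x)}.
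\end{equation}
Proposition~\ref{prop_polar} and the change of variables $q=\chi+d_xu$ give the
first formula, the constant being fixed by $\psi=1$. The second follows from
it, because Theorem~A applied to both metrics gives
\[
\frac{n\eta\wedge\omega^{n-1}}{\omega^n}
=\mathrm{tr}\big((d^2_xu)^{-1}d^2_x\tilde u\big)
+\sum_{\alpha\in R}\frac{(\tilde\chi+W)(\alpha^{\vee})}{q(\alpha^{\vee})}
=\dv W+\frac{d_q\PDH(\tilde\chi+W)}{\PDH}.\qedhere
\]
\end{proof}

The next lemma provides the boundary values for our integration by parts.

\begin{lem}\label{lem_boundary}
Suppose that $q_j\in\Int\Delta^+$ tends to a point $q$ of the relative interior
of $\Delta_Y^+$ with $\PDH(q)\neq0$. Then $W(q_j)(\nu_Y)\to h_Y(\tilde\cL)$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop_positive}, the points $x_j=x(q_j)$ tend to infinity.
It is enough to treat subsequences along which $x_j/|x_j|$ has a limit $e$. For
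every $y\in\as^+$, convexity gives $(d_{x_j}u-d_yu)(x_j-y)\ge0$. Dividing by
$|x_j|$, we get $\liminf d_{x_j}u(e)\ge d_yu(e)$. Therefore
\[
d_{x_j}u(e)\longrightarrow\max_{q'\in\Delta^+}q'(e).
\]
So $e$ attains its maximum on $\Delta^+$ at $q$, and is a positive multiple of
$\nu_Y$. Thus $d_{x_j}u(\nu_Y)\to h_Y(\cL)$.

For large $k$, the function $ku+\tilde u$ is the toric potential of a
positively curved metric on $\cL^k\otimes\tilde\cL$. The same convexity
argument, with the same points $x_j$, gives
$d_{x_j}(ku+\tilde u)(\nu_Y)\to kh_Y(\cL)+h_Y(\tilde\cL)$. Subtracting proves
the lemma.
\end{proof}

\section{Mabuchi functional and coercivity criterion}
\label{sec_mabuchi}

\subsection{The functionals}

Fix a metric on $\cL$ with positive curvature $\omega_0$ and toric potential
$u_0$. Let $\phi$ be a smooth $K$-invariant function such that
$\omega_t=\omega_0+t\,i\partial\bar\partial\phi$ is positive for $t\in[0,1]$.
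By definition,
\begin{align*}
J(\phi)&=\frac1V\int_0^1\!\int_X\phi\,(\omega_0^n-\omega_t^n)\,dt,\\
\Mab(\phi)&=\frac1V\int_0^1\!\int_X\phi\,
\big(\bar S_{\Theta}\omega_t-n\mathrm{Ric}(\omega_t)+2\pi n[\Theta]\big)
\wedge\omega_t^{n-1}\,dt .
\end{align*}
Both are unchanged when a constant is added to $\phi$. We will use the
classical inequality $J(\phi)\le\frac1V\int_X\phi\,(\omega_0^n-\omega_1^n)$.

The group $Z(L)^0$ acts on $G/H$ on the right. This action extends to $X$ and
lifts to a power of $\cL$, commuting with $G$. The functional $\Mab$ is
\emph{proper modulo} $Z(L)^0$ if there are constants $\delta,C>0$ such that,
for each $\phi$ as above, some $g\in Z(L)^0$ satisfies
$\Mab(\phi)\ge\delta J(g\cdot\phi)-C$.

The toric potential of $\omega_t$ is $u_t(x)=u_0(x)+\frac t2\phi(p_x)$. We
write $v_t$ and $x_t(q)$ for the associated objects, and drop the index when
$t=1$. For $z\in\mathfrak{z}$, the element $\exp(-z)\in Z(L)^0$ sends $p_x$ to
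$p_{x+z}$. Pulling back by it gives a potential $\phi_z$ with toric potential
$u(\cdot+z)$. This replaces $v(q)$ by $v(q)-q(z)$, and $x(q)$ by $x(q)-z$.

\subsection{Proof of Theorem B}

\mbox{}

\textbf{Step 1: the entropy.}
Choose a $K$-invariant volume form $dV$ on $X$ and invariant metrics on the
$\mathcal{O}(Y)$. They define a metric on $\tilde\cL=-K_X-\Theta$, with
curvature $\eta$ and toric potential $\tilde u$, and a measure
$dV_{\Theta}=dV/\prod|s_Y|^{2c_Y}$. The Chen--Tian formula states that, up to a
constant,
\begin{equation}\label{eq_CT}
\Mab(\phi)=\frac1V\int_X\ln\frac{\omega_1^n}{dV_{\Theta}}\,\omega_1^n
+\frac1V\int_0^1\!\int_X\phi\,(\bar S_{\Theta}\omega_t-n\eta)
\wedge\omega_t^{n-1}\,dt .
\end{equation}
To check it, differentiate $\int_X\ln(\omega_t^n/dV_{\Theta})\,\omega_t^n$ and
use the Poincaré--Lelong equation
$i\partial\bar\partial\ln(\omega_t^n/dV_{\Theta})
=\eta+2\pi[\Theta]-\mathrm{Ric}(\omega_t)$.

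The reference basis and the sections $s_Y$ are transported by $\exp(-x)$, so
the coefficient of $dV_{\Theta}$ at $p_x$ is a constant times
$e^{-2\tilde u(x)}$. By \eqref{eq_MA} and Proposition~\ref{prop_integration},
the first term of \eqref{eq_CT} is, up to a constant,
\begin{equation}\label{eq_entropy}
\int_{\Delta^+}\big(2\tilde u(x)-\ln\det d^2_qv-I_H(x)\big)\,d\mu .
\end{equation}
Here $\tilde u(x)$ is integrable by Proposition~\ref{prop_positive}, since
$\tilde u$ is Lipschitz.

\textbf{Step 2: the energy.}
Differentiating the Legendre transform gives
$\dot v_t(q)=-\frac12\phi(p_{x_t(q)})$, which is bounded. Put
$W_t=d_{x_t}\tilde u$. By Proposition~\ref{prop_integration}, the second term
of \eqref{eq_CT} is
\begin{equation}\label{eq_energy}
2\int_0^1\!\int_{\Delta^+}\dot v_t\,
\big(\dv(\PDH W_t)+d_q\PDH(\chi^{ac})-\bar S_{\Theta}\PDH\big)\,dq\,dt,
\end{equation}
and its integrand is bounded.

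Let $E(q)=\Lambda(q)(q-\lambda)$, and consider the bounded, piecewise smooth
vector field
\[
\dot v_t\,\PDH\,(W_t-E).
\]
Its normal component does not jump between two pyramids, because they meet in a
hyperplane through $\lambda$, to which $E$ is tangent. Its normal component
also tends to zero at each point of the relative interior of a facet of
$\Delta^+$. This is clear where $\PDH$ vanishes. Elsewhere the facet is some
$\Delta_Y^+$ by Lemma~\ref{lem_facets}, and $W_t(\nu_Y)$ and $E(\nu_Y)$ have
the same limit by Lemma~\ref{lem_boundary}, \eqref{eq_hac} and
\eqref{eq_Lambda}.

Shrink $\Delta^+$ by a factor $1-\epsilon$ about an interior point, and apply
the divergence theorem on the resulting polytope $\Delta_{\epsilon}$. The flux,
integrated in $t$, tends to zero by dominated convergence. Since
$d_q\dot v_t=\dot x_t$ and $W_t(\dot x_t)=\frac{d}{dt}\tilde u(x_t)$, we obtain
\begin{multline*}
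\int_0^1\!\int_{\Delta_{\epsilon}}\dot v_t\dv(\PDH W_t)\,dq\,dt\\
=\Big[\int_{\Delta_{\epsilon}}
\Big(v_t\dv(\PDH E)+\big(E(x_t)-\tilde u(x_t)\big)\PDH\Big)dq\Big]_{t=0}^{t=1}
+o(1).
\end{multline*}
Proposition~\ref{prop_positive} allows us to let $\epsilon\to0$.

As $\PDH$ is homogeneous of degree $n-r$, Euler's identity gives
$\dv(\PDH E)=\Lambda\,(n\PDH-d_q\PDH(\lambda))$. Hence
\[
\dv(\PDH E)+d_q\PDH(\chi^{ac})-\bar S_{\Theta}\PDH=(F-\Lambda)\PDH .
\]
So \eqref{eq_energy} equals
$2\int_{\Delta^+}\big(E(x)+(F-\Lambda)v-\tilde u(x)\big)\,d\mu$ plus a
constant. When we add \eqref{eq_entropy}, the terms in $\tilde u$ cancel, and
Theorem~B follows. \qed

\subsection{The linear part}

From now on, integrals against $d\mu$ are over $\Delta^+$. Theorem~B reads
$\Mab=2M^l(v)+M^{nl}(v)$ up to a constant, where
\begin{align*}
M^l(v)&=\int\Big(\big(\Lambda(q-\lambda)-2\rho_H\big)(x)+(F-\Lambda)v\Big)d\mu,\\
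M^{nl}(v)&=-\int\big(\ln\det d^2_qv+I_H(x)-4\rho_H(x)\big)\,d\mu .
\end{align*}
Since $\Mab$ does not change when a constant is added to $v$, we have
\begin{equation}\label{eq_mass}
\int F\,d\mu=\int\Lambda\,d\mu=:\bar\Lambda .
\end{equation}
The function $I_H-4\rho_H$ is invariant under translation by $\mathfrak{z}$.
Therefore
\begin{equation}\label{eq_futaki}
\Mab(\phi_z)-\Mab(\phi)=-2\int\big(F\,(q-\lambda)-2\rho_H\big)(z)\,d\mu
\qquad(z\in\mathfrak{z}).
\end{equation}

Suppose that $F>0$. As $b$ is the barycenter of $F\,d\mu$, it lies in
$\Int\Delta^+$, and
\[
\|y\|=\frac1{\bar\Lambda}\int\max\big((q-b)(y),0\big)F\,d\mu
=\frac1{2\bar\Lambda}\int|(q-b)(y)|\,F\,d\mu
\]
is a norm on $\as$. Distances will refer to this norm.

\begin{prop}\label{prop_linear}
Suppose that $F>0$, and that $\Lambda_Y>0$ and
$\ell_Y:=\Lambda_Y(b-\lambda)-2\rho_H\in\Xi$ for every $Y$. Then there is
$\epsilon>0$, independent of the metric, such that
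\[
M^l(v)\ge\epsilon\int\|x-z\|\,d\mu ,
\]
where $z$ is a point of $\mathfrak{z}$ nearest to $x(b)$.
\end{prop}

\begin{proof}
By convexity of $v$, the functions
\[
A_1(q)=v(q)-v(b)-(q-b)(x(b)),\qquad A_2(q)=v(b)-v(q)-(b-q)(x(q))
\]
are non-negative. The definition of $b$ and \eqref{eq_mass} give the identity
\begin{equation}\label{eq_three}
M^l(v)=\int(FA_1+\Lambda A_2)\,d\mu
+\int\big(\Lambda(b-\lambda)-2\rho_H\big)(x)\,d\mu .
\end{equation}
The convexity inequality $v(q')\ge v(q)+(q'-q)(x(q))$ can be rewritten as
\[
(q'-b)\big(x(q)-x(b)\big)\le A_1(q')+A_2(q).
\]
Take the positive part, and integrate against $F\,d\mu/\bar\Lambda$ in $q'$ and
against $\Lambda\,d\mu$ in $q$. This gives
\[
\int\Lambda\,\|x-x(b)\|\,d\mu\le\int(FA_1+\Lambda A_2)\,d\mu .
\]
Each $\ell_Y$ vanishes on $\mathfrak{z}$ and is positive on
$\as^+\setminus\mathfrak{z}$. So there is $c>0$ such that
$\ell_Y\ge c\dist(\cdot,\mathfrak{z})$ on $\as^+$ for all $Y$. Now
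\eqref{eq_three} yields
\[
M^l(v)\ge\int\big(\Lambda\,\|x-x(b)\|+c\dist(x,\mathfrak{z})\big)\,d\mu .
\]
Since $\|x-z\|\le2\|x-x(b)\|+\dist(x,\mathfrak{z})$, we may take
$\epsilon=\min(c,\frac12\min_Y\Lambda_Y)$.
\end{proof}

\subsection{Proof of Theorem C}

Put $\Lambda_0=\min_Y\Lambda_Y$ and $\ell_0=\Lambda_0(b-\lambda)-2\rho_H\in\Xi$.

\textbf{Step 1: the three cases.}
Suppose that $\rho_H(z)\neq0$ for some $z\in\mathfrak{z}$ and that the
$\Lambda_Y$ are not all equal. Then $\bar\Lambda>\Lambda_0$, and $\ell_0(z)=0$
forces $(b-\lambda)(z)\neq0$. The right-hand side of \eqref{eq_futaki} equals
$-2(\bar\Lambda-\Lambda_0)(b-\lambda)(z)\neq0$. Letting $z$ run over a line
shows that $\Mab$ is unbounded from below.

In the two other cases we check the hypotheses of
Proposition~\ref{prop_linear}. If all the $\Lambda_Y$ are equal, they are
positive by \eqref{eq_mass}, and $\ell_Y=\ell_0$. Suppose instead that $\rho_H$
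vanishes on $\mathfrak{z}$ and that we are in situation (a). The character
$\sum_{\Phi_{Q^u}}\alpha$ of $\mathfrak{l}$ then vanishes on $\mathfrak{z}$ and
on $[\mathfrak{l},\mathfrak{l}]$, hence on $\as$. So
$2\rho_H=\sum_{\Phi_s^+}\beta$ is non-negative on $\as^+$. Since
$\lambda\in\Delta^+$, equation \eqref{eq_Lambda} gives $\Lambda_Y>0$. With
$\tau=\Lambda_Y/\Lambda_0\ge1$, we get
$\ell_Y=\tau\ell_0+(\tau-1)\,2\rho_H\in\Xi$.

We may thus take $\epsilon$ and $z$ as in Proposition~\ref{prop_linear}. The
constants $C_i$ below do not depend on $\phi$.

\textbf{Step 2: the non-linear part.}
We have $I_H\le4\rho_H$ on the chamber. Jensen's inequality and the change of
variables $y=x(q)-z$ give
\begin{multline*}
\int\big(\ln\det d^2_qv+I_H(x)-4\rho_H(x)-\epsilon\|x-z\|-\ln\PDH\big)\,d\mu\\
\le\ln\int_{\Delta^+}e^{-\epsilon\|x-z\|}\det(d^2_qv)\,dq
\le\ln\int_{\as}e^{-\epsilon\|y\|}\,dy .
\end{multline*}
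Thus $M^{nl}(v)\ge-\epsilon\int\|x-z\|\,d\mu-C_1$. Together with
Proposition~\ref{prop_linear}, this gives
\[
\Mab(\phi)\ge\epsilon\int\|x-z\|\,d\mu-C_2 .
\]

\textbf{Step 3: the $J$-functional.}
On $\as^+$, the function $y\mapsto\phi_z(p_y)=2u(y+z)-2u_0(y)$ has differential
in $2(\Delta^+-\Delta^+)$. So it is Lipschitz with a uniform constant $C_3$.
The classical bound for $J$ and Proposition~\ref{prop_integration} give
\[
J(\phi_z)\le\int\big(\phi_z(p_{x_0(q)})-\phi_z(p_{x(q)-z})\big)\,d\mu
\le C_3\int\|x-z\|\,d\mu+C_3\int\|x_0\|\,d\mu .
\]
The last integral is finite and independent of $\phi$. Hence
$\Mab(\phi)\ge(\epsilon/C_3)\,J(\phi_z)-C_4$. \qed

\subsection{Two examples}

The following examples show that both corrections to the original statement are
necessary. Both satisfy (T) and (R). In each, $\Delta^+$ is a segment, and
$Y_-$, $Y_+$ are the divisors of its left and right ends.

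\begin{exa}\label{exa_vertex}
Let $G=\mathbb{C}^*$, $X=\mathbb{P}^1$, $\Delta^+=[-2,1]$ and
$\Theta=\frac1{11}Y_-$. With $\lambda=\chi=0$ we find $\Lambda_-=\frac5{11}$,
$\Lambda_+=1$ and $\bar S_{\Theta}=\frac7{11}$, so $F$ takes the values
$\frac3{11}$ and $\frac{15}{11}$. If the segment is cut at $\frac12$, the
barycenter of $F\,d\mu$ is $0$, and the criterion would predict properness. But
with the correct cut at $0$ we have $\int qF\,d\mu=\frac1{22}$, so $\Mab$ is
unbounded from below by \eqref{eq_futaki}.
\end{exa}

\begin{exa}\label{exa_exception}
Let $G=\mathrm{SL}_2\times\mathbb{C}^*$ act on
$X=\mathbb{P}^1\times\mathbb{P}^1$ factor by factor, with $\mathbb{C}^*$ acting
with weight $5$. Write $(t,s)$ for $(\mathrm{diag}(t,t^{-1}),s)\in T=L$, and
take $\sigma(t,s)=(ts^{-1},s^{-1})$, so that $T_s=\{(t,t^2)\}$. The lattice in
(S2) is generated by $\gamma=s^5$, and $2\rho_H=\gamma/5$.

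Take $\cL=\mathcal{O}(2,2)$, linearized so that $\Delta^+=\chi+[-1,1]\gamma$.
Let $\lambda=\chi$ and $\Theta=\frac15Y_-$. Then $\Lambda_-=\frac35$,
$\Lambda_+=\frac65$ and $\bar S_{\Theta}=\frac{19}{10}$, so $F$ takes the
values $\frac3{10}$ and $\frac32$. Hence $b-\lambda=\gamma/3$ and
$\ell_0=0\in\Xi=\{0\}$. The hypotheses of Theorem~C hold, and we are in its
last case.
\end{exa}

\end{document}
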